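\documentclass[11pt,leqno]{amsart}
\usepackage{amsmath,amssymb,a4wide}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Op}{\operatorname{Op}}
\newcommand{\sT}{\mathsf T}
\newcommand{\cE}{\mathcal E}
\newcommand{\cN}{\mathcal N}
\newcommand{\cR}{\mathcal R}
\newcommand{\cU}{\mathcal U}
\newcommand{\cC}{\mathcal C}
\def\<{\langle}
\def\>{\rangle}

\begin{document}

\title{The resolvent at and just above the logarithmic bound}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Resolvent estimates, trapped trajectories, Ehrenfest time, fractal uncertainty principle}
\subjclass{35J10, 35P25, 47A10, 81Q20}

\begin{abstract}
Bony, Burq and Ramond showed that trapping always costs a factor $|\ln h|$ in the truncated semiclassical resolvent. We prove that no second gap follows this one. For every nondecreasing subexponential function $T(L)\geq L$, there is a smooth metric on $\R^5$, Euclidean at infinity, whose loss lies between $T(|\ln h|/C)$ and $T(C|\ln h|)$. We also prove that hyperbolic trapping in the plane gives exactly the minimal loss, and a resonance-free strip, for potentials that are only $C^{2,\alpha}$. No pressure condition is needed.
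\end{abstract}

\maketitle

\section{Introduction}

We study on $\R^n$ the semiclassical operator
\[
P=-h^2\Delta_g+V(x),
\]
where, outside a ball, the metric $g$ is Euclidean and the real potential $V$ vanishes. Let $p=|\xi|_g^2+V$ be its symbol and $\Phi_t=\exp(tH_p)$ the classical flow. Given $E_0>0$, the trapped set $K$ consists of the points of $p^{-1}(E_0)$ whose trajectory is bounded. Take $0<\varepsilon<E_0$, and $\chi\in C_0^\infty(\R^n)$ equal to $1$ near the spatial projection of $K$. We call
\[
M(h)=h\sup_{|E-E_0|\leq\varepsilon}\big\|\chi(P-E-i0)^{-1}\chi\big\|
\]
the \emph{loss}. All estimates are meant for small $h$. The following is known.

\begin{theorem}[\cite{RT,BBR,Bu02}]\label{known}
Assume that the coefficients are smooth. If $K=\emptyset$ and $\varepsilon$ is small, then $M(h)\lesssim1$. If $K\neq\emptyset$, then
\[
|\ln h|\lesssim M(h)\lesssim e^{C/h}.
\]
\end{theorem}

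The lower bound is due to Bony, Burq and Ramond \cite{BBR}, who state it for potentials and point out that the proof extends to other geometries. It excludes every order of growth between $1$ and $|\ln h|$.

The logarithm is attained for hyperbolic trapped sets under a pressure condition \cite{NZ}, and for normally hyperbolic ones \cite{WZ}. Degenerate closed geodesics give powers of $h^{-1}$ \cite{CW,CM}. On warped products, Christianson \cite{Ch} found another gap, at the upper end of the polynomial range. These examples leave the range between $|\ln h|$ and the powers empty, and one may ask whether this is again a general fact. Our first result is that it is not.

\begin{theorem}\label{rates}
Let $T:[1,\infty)\to[1,\infty)$ be nondecreasing, with $T(L)\geq L$ and $\ln T(L)=o(L)$. There are a smooth metric $g$ on $\R^5$, Euclidean outside a ball, and $C>1$ such that, for $P=-h^2\Delta_g$ and all $E_0,\varepsilon,\chi$ as above,
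\begin{equation}\label{two}
T\big(C^{-1}|\ln h|\big)\lesssim M(h)\lesssim T\big(C|\ln h|\big).
\end{equation}
Moreover, every invariant probability measure on $K$ is carried by two closed geodesics, run in either direction, whose largest Lyapunov exponent is $1$ per unit length.
\end{theorem}

If $T(2L)\lesssim T(L)$, this gives the exact order $M(h)\asymp T(|\ln h|)$. Thus $|\ln h|^s$ occurs for every real $s\geq1$, and so does $|\ln h|\ln|\ln h|$. Since $T$ need not be regular, the loss can also be logarithmic along one sequence $h\to0$ and larger than every power of $|\ln h|$ along another. The last assertion shows that uniformly positive Lyapunov exponents do not imply the logarithmic bound. In these examples the loss is the longest time a trapped trajectory can run before its linearization reaches a power of $h^{-1}$. So the Ehrenfest time argument of \cite{BBR} is sharp for every $T$.

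Our second result concerns the logarithm itself and the less regular situations mentioned in \cite{BBR}. The flow is \emph{hyperbolic} on $K$ if $H_p\neq0$ there and the tangent space of $p^{-1}(E_0)$ splits over $K$, continuously and invariantly, as $\R H_p\oplus E^u\oplus E^s$, with $E^u$ exponentially expanded and $E^s$ exponentially contracted.

\begin{theorem}\label{rough}
Let $P=-h^2\Delta+V$ on $\R^2$, with $V\in C^{2,\alpha}$ compactly supported and $0<\alpha<1$. Assume that $p^{-1}(E_0)$ has no compact component, that $K\neq\emptyset$, and that the flow is hyperbolic on $K$. Given $\chi$, there are $\varepsilon,\beta>0$ such that $P$ has no resonance in $[E_0-\varepsilon,E_0+\varepsilon]-i[0,\beta h]$, and
\[
M(h)\asymp|\ln h|.
\]
\end{theorem}

Such a strip was conjectured by Zworski \cite[Conjecture 3]{Zw17}. It was obtained by Bourgain and Dyatlov \cite{BD} for convex co-compact hyperbolic surfaces, by Vacossin \cite{Va} for $C^\infty$ planar potentials and obstacles, and by Tao \cite{Tao} for negatively curved surfaces. Following Dyatlov, Jin and Nonnenmacher \cite{DJN}, the proof in \cite{Va} propagates up to twice the Ehrenfest time and uses that the stable and unstable laminations are better than $C^1$. These tools are not available for $V\in C^{2,\alpha}$. We use instead the flow for one fixed time and a positive commutator. The fractal uncertainty principle of \cite{BD} enters only at a fixed value of its parameter.

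Two derivatives are needed to state the hypothesis, and the H\"older condition is the usual one for bounded distortion. We do not know whether $C^2$ suffices. We also do not characterize the trapped sets with logarithmic loss, nor treat hyperbolic trapping in higher dimensions.

\section{Two reductions}

Lower bounds are obtained as in \cite{BBR}, where the argument is credited to X.~P.~Wang.

\begin{lemma}\label{kato}
Suppose that $\|u\|=1$, $\|(P-E_0)u\|=o(1)$, and $\|\chi e^{-itP/h}u\|\geq1/2$ for $0\leq t\leq t_h$. Then $M(h)\gtrsim t_h$.
\end{lemma}

\begin{proof}
Let $\Pi$ be the spectral projector of $P$ on $[E_0-\varepsilon,E_0+\varepsilon]$. Kato smoothing \cite[XIII.7]{RS} gives $\int_\R\|\chi\Pi e^{-itP/h}u\|^2dt\lesssim M(h)$, and $\|u-\Pi u\|=o(1)$.
\end{proof}

For upper bounds we add absorption, as in Datchev and Vasy \cite{DV}. Write $B_R=B(0,R)$. Choose $R_0$ such that $\chi=0$ and $P=P_0:=-h^2\Delta$ outside $B_{R_0}$. Let $W=w^2$, where $w\geq0$ is smooth, zero on $B_{R_0+5}$, and a positive constant outside $B_{R_0+6}$.

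\begin{lemma}\label{cap}
Let $\operatorname{Re}z$ stay in a compact subset of $(0,\infty)$ and $-h\leq\operatorname{Im}z\leq0$. Suppose that $\|u\|\leq m(h)\|(P-iW-z)u\|$ for all $u\in H^2$, with $1\leq m(h)\leq h^{-N}$. Then $z$ is not a resonance and $\|\chi(P-z)^{-1}\chi\|\lesssim m(h)$.
\end{lemma}

\begin{proof}
Let $u$ be outgoing, with $(P-z)u=f$ supported in $\overline{B_{R_0}}$, and let $U$ be the norm of $u$ on $B_{R_0+5/2}$. For $j=0,1$, take $\chi_j\in C_0^\infty(B_{R_0+2j+2})$ equal to $1$ on $B_{R_0+2j+1}$. Then $(1-\chi_0)u$ is the free outgoing resolvent applied to $-[P_0,\chi_0]u$, which has norm $O(U)$. Hence $f_1=[P_0,\chi_1]u$ is microlocalized in $\{|x|\geq R_0+3,\ x\cdot\xi>0\}$, up to $O(h^\infty)U$.

By the non-trapping estimate and propagation of singularities for $P_0-iW$, the function $v=(P_0-iW-z)^{-1}f_1$ is $O(h^\infty)U$ in $H^2(B_{R_0+5/2})$. So $(P-iW-z)(\chi_1u-v)=f+O(h^\infty)U$, and $U\leq2m(h)\|f\|$. If $f=0$, then $U=0$ and therefore $u=0$.
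\end{proof}

Below, $\Op$ is the semiclassical Weyl quantization; see \cite{Zw12} for its calculus.

\section{Proof of Theorem \ref{rates}}

We build a family of trapped geodesics along which one Jacobi field alternately grows and decays, for longer and longer periods. The function $T$ sets the pace at which these periods lengthen. The alternation is modelled on Bowen's heteroclinic attractor, and the way a vector field is inserted into a Hamiltonian flow is Ma\~n\'e's. All other geodesics are expelled by a radial inflection, as in \cite{CM}.

\subsection{The metric}
Let $y\in\R/4\Z$. Let $\phi(y)$ be smooth, equal to $2^{-1/|y|}$ for $|y|\leq1$, and at least $1/2$ elsewhere. Take $\omega\in C_0^\infty((-\frac14,\frac54);[0,1])$ with $\sum_{k\in\Z}\omega(\cdot-k)=1$. Let $b(y)$ be positive and smooth for $y\neq0$, with $b(0)=0$ and
\[
b(y)=y^2\sum_{k\geq1}\frac{\omega(|y|^{-1}-k)}{T(2^k)-T(2^{k-1})+2^k}\qquad\text{for }0<|y|\leq\tfrac12 .
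\]
The $k$-th denominator is at least $2^k$, so $b$ is smooth and flat at $0$. The sum of the first $k$ denominators is comparable to $T(2^k)$. Using $|y|^{-1}$ as a variable, we get, for small $\kappa>0$,
\begin{equation}\label{b}
\begin{gathered}
T\Big(\frac1{4\kappa}\Big)\lesssim\int_{\phi\geq\kappa}\frac{dy}{b}\lesssim T\Big(\frac2\kappa\Big),\qquad b\geq T\Big(\frac2\kappa\Big)^{-2}\ \text{ on }\{\phi\geq\kappa\},\\
b\lesssim\phi,\qquad|b\phi'|\lesssim\phi^2 .
\end{gathered}
\end{equation}
Let $\theta\in\R/2\pi\Z$. Choose a smooth $\ell(\theta)$ with $\ell(\theta+\pi)=-\ell(\theta)$, equal to $1$ near $0$ and to $\cos\theta$ where $|\sin\theta|\geq1/\sqrt2$. Put
\[
a=\sin^2\theta+\phi(y)^2,\qquad X=a\,\partial_\theta+b\,\partial_y,\qquad Q=X\ell+\ell^2 .
\]
Then $Q=1$ near $\{\sin\theta=0\}$, and
\begin{equation}\label{Q}
\partial_\theta Q=-\cos\theta\,(3\sin^2\theta+2\sin\theta+\phi^2)\neq0\qquad\text{if }1/\sqrt2<|\sin\theta|<1 .
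\end{equation}

Add a third angle $s$. Embed the torus $\mathbb T^3_{s,\theta,y}$ in $S^4$ as a hypersurface, with normal coordinate $x\in\R$. The dual variables are $(\sigma,\Theta,\eta,\xi)$. For small $x_0$, choose smooth quadratic forms $p_0$ and $q$ on $T^*S^4$ which over $\{|x|\leq x_0\}$ are
\[
p_0=(\sigma+a\Theta+b\eta)^2+\Theta^2+\eta^2+\xi^2-Qx^2\sigma^2,\qquad q=\Theta^2+\eta^2 .
\]
We take $p_0$ positive definite everywhere, and $q$ positive definite off $\{|x|\leq x_0\}$.

Write $\R^5\setminus\{0\}=(-1,\infty)_r\times S^4$, where $1+r$ is the Euclidean radius, and let $\rho$ be dual to $r$. The metric is defined by $p=\rho^2+p^r$, where
\[
p^r=(1-r^3)p_0-rq\qquad\text{for small }|r|,
\]
$\partial_rp^r$ is negative definite for $r\neq0$, and $p^r$ is the Euclidean form $e^r$ near $r=-1$ and $r=\infty$. To get such a family, first reparametrize the local one into a decreasing family $\tilde p^r$, $r\in\R$, bounded above and below. Then take $\vartheta(r)\tilde p^r+(1-\vartheta(r))e^r$, with a cutoff $\vartheta$ that increases only where $e^r>\tilde p^r$ and decreases only where $e^r<\tilde p^r$.

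By homogeneity we may take $E_0=1$. We claim that
\begin{equation}\label{K}
K=\{r=\rho=x=\xi=\Theta=\eta=0,\ \sigma=\pm1\}.
\end{equation}
This set is invariant. Conversely, $H_pr=2\rho$ and $H_p\rho=-\partial_rp^r\geq0$, so $r$ is convex along geodesics. On a trapped one, $r$ is therefore constant, which forces $r=\rho=q=0$. So $|x|\leq x_0$ and $\Theta=\eta=0$ at all times, $\sigma$ is constant, and
\[
(\dot\theta,\dot y)=2\sigma X,\qquad\dot x=2\xi,\qquad\dot\xi=2\sigma^2Qx,\qquad0=\dot\Theta=\sigma^2x^2\partial_\theta Q .
\]
If $\sigma=0$, then $x$ is unbounded, so $\sigma\neq0$. If $\theta$ is not constant, it sweeps an interval of length at least $\pi$. By \eqref{Q}, $x$ then vanishes on a time interval, hence identically. If $\theta$ is constant, then $a=0$ and $Q=1$, and the only bounded solution is $x=0$. This proves \eqref{K}.

The only recurrent points of $X$ are its two zeros, where $DX=0$ and $Q=1$. This gives the last assertion of the theorem.

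\subsection{The lower bound}
Follow a trajectory in $K$, with $\sigma=1$, while $y$ crosses the arc $\{\phi\geq\kappa\}$. By \eqref{b}, this takes a time $t_\kappa$ with $T(1/4\kappa)\lesssim t_\kappa\lesssim T(2/\kappa)$. We show that along this segment
\begin{equation}\label{lin}
\|d\Phi_t\|\leq e^{C/\kappa}.
\end{equation}
In the integrals below, time is that of the flow of $X$, and it runs over any part of the segment.

The linearized equations in $(x,\xi)$ decouple from the others and read $x''=Qx$. They have the solutions $j=\exp\int\ell$ and $j\int j^{-2}$. The function $H(\theta,y)=\int_0^\theta(\ell/a)\,d\theta$ is $2\pi$-periodic in $\theta$, and
\[
|H|\lesssim\phi^{-1},\qquad|\partial_yH|\lesssim|\phi'|\phi^{-2},\qquad XH=\ell+b\,\partial_yH .
\]
Hence $|\int\ell|\lesssim1/\kappa$, which bounds this block.

The remaining equations form a triangular system with bounded coefficients, whose diagonal entries are $0$, $\pm b'$ and $\pm\partial_\theta a$. Now $b'=X\ln b$, and $\partial_\theta a=X\ln a-b\,\partial_ya/a$ with $|\partial_ya/a|\leq2|\phi'|/\phi$. So, by \eqref{b}, the solutions are bounded by a power of $T(2/\kappa)$. This proves \eqref{lin}.

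Take $1/\kappa=c|\ln h|$, with $c$ so small that $t_\kappa$ and $\Lambda=e^{C/\kappa}$ are at most $h^{-1/10}$. Let $u$ be the coherent state at the initial point. By the quadratic approximation of Combescure and Robert \cite{CR}, for $0\leq t\leq t_\kappa$ the state $e^{-itP/h}u$ is a Gaussian of width $O(h^{1/2}\Lambda)$ centred on the trajectory, up to an error $O(h^{1/2}t_\kappa\Lambda^3)=o(1)$. Lemma \ref{kato} gives the first inequality in \eqref{two}.

\subsection{The upper bound}
By rescaling $h$, it is enough to treat $z=1$. Put
\[
L=|\ln h|,\qquad\kappa=\varepsilon_1/L,\qquad\sT=T(8/\kappa),
\]
so that $1/\kappa\leq\sT=h^{-o(1)}$. The number $\varepsilon_1\in(0,1)$ is chosen last, and the constants $C$ do not depend on it. Let $(P-iW-1)u=f$, and write
\[
\cE=h^{-1}\|f\|\,\|u\|,\qquad[c]=\<\Op(c)u,u\>.
\]
By Lemma \ref{cap}, it suffices to prove that $\|u\|^2\leq C\sT\cE$.

Call a symbol \emph{tame} if it is supported in a fixed compact set and each of its derivatives is $O(h^{-\epsilon})$ for every $\epsilon>0$. The symbolic calculus and G\aa rding's inequality apply to tame symbols. We denote by $\cR$ any term that is $O(h^c)\|u\|^2$ for some $c>0$. Taking imaginary parts gives $\|wu\|^2\leq h\cE$. So, if $A$ is self-adjoint and $[w,A]=O(h^{3/4})$,
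\begin{equation}\label{comm}
h^{-1}\big|\<[P,A]u,u\>\big|\leq2h^{-1}\big|\<f+iWu,Au\>\big|\leq C(1+\|A\|)\cE+\cR .
\end{equation}

\emph{Step 1: away from $K$.} Let $c$ be a fixed smooth function, constant at infinity and zero near $K$. Then
\begin{equation}\label{off}
|[c]|\leq C\cE+\cR .
\end{equation}
If $c$ vanishes near the compact set $\{p=1,\ W=0\}$, this is the elliptic estimate. A point of that set outside $K$ reaches $\{W>0\}$ in one direction of time. So there is $c_1\in C_0^\infty$ such that $H_pc_1$ is positive at this point and nonnegative near $\{W=0\}$. Apply \eqref{comm} to the quantization of a finite sum of such functions, and use G\aa rding's inequality.

From now on we work in a fixed small neighbourhood $\cU$ of $K$. On it, $p_0$, $|\sigma|$, $|\sigma+a\Theta+b\eta|$ and $1-r^3$ lie in $[\frac34,\frac54]$, and $|\xi\pm\sigma x|\leq\frac1{10}$. Fix $\chi_K\in C_0^\infty(\cU;[0,1])$ equal to $1$ near $K$, and $\zeta\in C_0^\infty((-2,2);[0,1])$ equal to $1$ on $[-1,1]$.

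\emph{Step 2: an escape function for $X$.} Let $\psi_0=\zeta(\kappa^{-1}\sin\theta)\,\zeta(\kappa^{-1}\phi)$. By \eqref{b},
\begin{equation}\label{psi}
|X\psi_0|\leq C\kappa,\qquad|\nabla\psi_0|\leq C/\kappa .
\end{equation}
Define periodic functions $B_1(\theta)$ and $B_2(y)$, vanishing at $0$, by
\[
B_1'=\frac1{\kappa^2+\sin^2\theta}-\frac{m_1}{\kappa^2}\,\zeta\Big(\frac{2\sin\theta}\kappa\Big),\qquad
B_2'=\frac{1-\zeta(4\phi/\kappa)}b-m_2\,\zeta(\sT^3\phi).
\]
The constants $m_1,m_2$ make the means zero. We have $m_1\leq C$ and $|B_1|\leq C/\kappa$. By \eqref{b}, also $m_2\leq C\sT\ln\sT$ and $|B_2|\leq C\sT$.

The function $X(\zeta(2\phi/\kappa)B_1)$ is bounded by $C$. On $\{\phi\leq\kappa/2\}$ it is at least $1/2$, except where $|\sin\theta|\leq\kappa$, and there $\psi_0=1$. Next, $XB_2=1$ on $\{\phi\geq\kappa/2\}$, and $XB_2\geq-C/\sT$ everywhere because $b\lesssim\phi$. So, for a large constant $C_0$, the function $B=C_0\zeta(2\phi/\kappa)B_1+C_0^2B_2$ satisfies
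\begin{equation}\label{B}
XB\geq1-C\psi_0^2,\qquad|B|\leq C\sT,\qquad|\nabla B|\leq C\sT^2 .
\end{equation}

\emph{Step 3: the radial drift.} Set $R=\sT^2r$, $S=\sT^3\rho$ and $D=\sT^2\sqrt q$. Then
\[
\sT H_pR=2S,\qquad\sT H_pS=3p_0R^2+D^2 .
\]
With $t=R\<S\>^{-2/3}$ and a small constant $\varepsilon_0>0$, put
\[
F=\int_0^S\<S'\>^{-4/3}dS'+\varepsilon_0S\<S\>^{-4/3}\arctan t .
\]
This function is bounded and $\partial_SF\geq\frac12\<S\>^{-4/3}$. Therefore
\[
N:=\sT H_pF\geq t^2+\frac{D^2}{2\<S\>^{4/3}}+\frac{2\varepsilon_0S^2}{\<S\>^2(1+t^2)} .
\]
For $\psi_1=\zeta(R)\zeta(S)$, it follows that
\begin{equation}\label{N}
1-\psi_1^2+\sT|H_p\psi_1|+D^2\psi_1\leq CN .
\end{equation}
On functions of $(\theta,y)$, the field $H_p$ acts as $2(1-r^3)(\sigma+a\Theta+b\eta)X+O(\sqrt q)\nabla$. Hence \eqref{psi} and \eqref{B} give
\[
(\operatorname{sgn}\sigma)H_pB\geq1-C\psi_0^2-CD,\qquad|H_p\psi_0|\leq C\kappa(1+D).
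\]
Let $\psi=\psi_0\psi_1$ and $G_1=C_1\sT F+(\operatorname{sgn}\sigma)\psi_1^2B$, with $C_1$ large. By \eqref{N}, we have on $\cU$
\begin{equation}\label{G1}
H_pG_1\geq\tfrac12+N-C\psi^2,\qquad|G_1|\leq C\sT,\qquad|H_p\psi^2|\leq C\kappa(1+N).
\end{equation}
After multiplication by $\chi_K$, all these symbols are tame, since their derivatives are bounded by powers of $\sT$. Apply \eqref{comm} to $\Op(\chi_K^2G_1)$, and \eqref{off} to bound the term $G_1H_p\chi_K^2$. With $\Psi=\Op(\chi_K\psi)$, we obtain
\begin{equation}\label{first}
[\chi_K^2(1+N)]\leq C\|\Psi u\|^2+C\sT\cE+\cR .
\end{equation}

\emph{Step 4: the hyperbolic zones.} We quantize on $\R_r\times\mathbb T^3\times\R_x$, using half-densities, and write $\sigma,\xi$ also for $hD_s,hD_x$. On a fixed neighbourhood of the support of $\chi_K\psi$ we have $Q=1$. There $P$ equals, up to $O(h^2)$,
\[
P'=P''+(1-r^3)(\xi^2-\sigma^2x^2),
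\]
where $P''$ commutes with $x$, $\xi$ and $\sigma$. Put
\[
Y_\pm=\xi\pm\sigma x,\qquad\gamma(t)=\frac12\ln\frac{h+t^2}{1+t^2},\qquad G_2=\sigma\zeta(\sigma/2)\big(\gamma(Y_+)-\gamma(Y_-)\big).
\]
Then $\|G_2\|\leq CL$, and we have the exact identity
\[
\frac ih[P',G_2]=2(1-r^3)\sigma^2\zeta(\sigma/2)\sum_\pm\Big(\frac{Y_\pm^2}{h+Y_\pm^2}-\frac{Y_\pm^2}{1+Y_\pm^2}\Big).
\]
Fix a Fourier mode with $|\sigma|\geq3/4$, and let $\Pi_\pm$ be the projectors on $\{|Y_\pm|\leq\sqrt h\}$ in $L^2(\R_x)$. Since $[Y_+,Y_-]=2i\sigma h$, the squared Hilbert--Schmidt norm of $\Pi_+\Pi_-$ is $1/(\pi|\sigma|)<4/9$. Thus
\[
\sum_\pm\frac{Y_\pm^2}{h+Y_\pm^2}\geq\frac12(2-\Pi_+-\Pi_-)\geq\frac12\big(1-\|\Pi_+\Pi_-\|\big)\geq\frac16 .
\]
As $|Y_\pm|\leq\frac1{10}$ on $\cU$, we get $\<\frac ih[P',G_2]\Psi u,\Psi u\>\geq C^{-1}\|\Psi u\|^2+\cR$.

Now apply \eqref{comm} to $\Psi G_2\Psi$. On compact sets, the derivatives of order $k$ of the symbol of $G_2$ are $O(Lh^{-k/2})$. So $G_2$ commutes with tame operators up to $O(h^{1/3})$. With $c=H_p(\chi_K^2\psi^2)$, this gives
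\[
\|\Psi u\|^2\leq CL\cE+C\big|\<\Op(c)G_2u,u\>\big|+\cR .
\]
Write $c=c_1c_2$, where $c_1$ is $(c^2+\sT^{-4})^{1/4}$ times a fixed cutoff and $c_2=c\,(c^2+\sT^{-4})^{-1/4}$. Both factors are tame, and $c_j^2\leq|c|+\sT^{-2}$. The middle term above is at most $CL\|\Op(c_1)u\|\,\|\Op(c_2)u\|+\cR$. So \eqref{G1}, \eqref{off} and $L\kappa=\varepsilon_1$ yield
\[
\|\Psi u\|^2\leq C\varepsilon_1[\chi_K^2(1+N)]+CL\cE+o(1)\|u\|^2 .
\]
Insert this into \eqref{first} and fix $\varepsilon_1$ small. Since $N\geq0$, adding \eqref{off} for $1-\chi_K^2$ gives $\|u\|^2\leq C\sT\cE$. Theorem \ref{rates} is proved. \qed

\section{Proof of Theorem \ref{rough}}

For the lower bound, a Lipschitz gradient is enough; the following argument is of the type used by Golse and Paul \cite{GP}. Let $(x_t,\xi_t)$ be a trapped trajectory, $u$ the coherent state at $(x_0,\xi_0)$, and $u_t=e^{-itP/h}u$. The Heisenberg equations and Gronwall's lemma give
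\[
\|(x-x_t)u_t\|+\|(hD-\xi_t)u_t\|\leq C\sqrt h\,e^{Ct}.
\]
So Lemma \ref{kato} applies with $t_h=c|\ln h|$.

For the upper bound we use a logarithmic escape function at scale $\sqrt h$, as Sj\"ostrand and Zworski \cite{SZ} do to count resonances. Its derivative along the flow vanishes near $K$. The point will be that the quantization of this derivative is nevertheless positive. In this section $\rho$ denotes a point of $\R^4$, and $\cU$, $F$, $b$, $B$, $\theta$ have new meanings.

\subsection{The classical dynamics}
Over $K$ we have $\R^4=E^u\oplus E^c\oplus E^s$, where $E^c$ is the symplectic orthogonal of $E^u\oplus E^s$. On $E^c$ the growth of $d\Phi_t$ is at most linear, because $H_p\in E^c$ and $dp$ are invariant. Let $F=\Phi_\tau$ with $\tau$ large; this map is $C^{1,\alpha}$. The cone criterion (see \cite{FH}) gives a bounded neighbourhood $\cU$ of $K$ and a continuous field $\cC$ of narrow closed cones around $E^u$ with the following properties.

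\begin{itemize}
\item[(a)] Along an orbit segment of length $n$ in $\cU$, $dF$ preserves $\cC$, and for unit vectors $v\in\cC$ we have $|dF^nv|\gtrsim\|dF^n\|\gtrsim32^n$.
\item[(b)] If the forward orbit of $\rho$ eventually stays in $\cU$, the vectors with $|dF^n(\rho)v|=O(4^n)$ form the kernel of a unit linear form $\ell_+$.
\item[(c)] The same holds for $F^{-1}$, with its own cones and a form $\ell_-$. On orbits contained in $\cU$, $|\{\ell_+,\ell_-\}|\gtrsim1$.
\end{itemize}

\begin{lemma}\label{nocurve}
$K$ contains no nonconstant Lipschitz curve tangent to one half of $\cC$.
\end{lemma}

\begin{proof}
Such a curve is transverse to the local weak stable manifolds of its points. These depend continuously on the point, so they cover an open subset of $p^{-1}(E_0)$. This subset is forward trapped. Since volume is preserved, almost every forward trapped point lies in the closed set $K$. So $K$ has nonempty interior $O$ in $p^{-1}(E_0)$.

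If $\rho\in O$ is recurrent in both directions, its stable and unstable manifolds lie in $O$, because $O$ is open and invariant. Such points are dense in $O$. Hence $\overline O$ contains the local stable and unstable manifolds of all its points, and so it is open. It therefore contains a compact component of $p^{-1}(E_0)$, which is excluded.
\end{proof}

Given a point $\rho'$ and a sequence $(\rho_j')_{j\geq0}$, define the cost
\[
J=|\rho_0'-\rho'|+\sum_{j\geq1}16^{-j}\,|\rho_j'-F(\rho_{j-1}')| .
\]
Fix an open neighbourhood $\cU_0$ of $K$ with $\cU_0\cup F^{\pm1}(\cU_0)\Subset\cU$.

\begin{lemma}\label{dist}
There are $\delta_0,c_0>0$ with the following property. Suppose that $\rho_j=F^j(\rho)\in\cU_0$ for $j<n$, put $\Lambda_j=\|dF^j(\rho)\|$, and let $r\Lambda_{n-1}\leq\delta_0$.
\begin{itemize}
\item[i)] If $|\rho'-\rho|\leq r$ and $J\leq r$, then $|\rho_n'-F^n(\rho')|\leq C\Lambda_nJ$.
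\item[ii)] The segment of length $r$ from $\rho$ along the axis of $\cC$ has its first $n$ images in $\cU$. The last one is tangent to $\cC$ and has length at least $c_0r\Lambda_n$.
\end{itemize}
\end{lemma}

\begin{proof}
By (a), $32^{k-j}\lesssim\|dF^{k-j}(\rho_j)\|\lesssim\Lambda_k/\Lambda_j$ for $j\leq k\leq n$. If $\|A_i-dF(\rho_i)\|\leq\eta_i$, expanding the product therefore gives
\[
\|A_{k-1}\cdots A_j-dF^{k-j}(\rho_j)\|\leq C\big(e^{C\sum\eta_i}-1\big)\Lambda_k/\Lambda_j .
\]
Take for $A_i$ an average of $dF$ over points within $C_1r\Lambda_i$ of $\rho_i$. Then $\sum_{i<n}\eta_i\leq C(C_1\delta_0)^\alpha$. Choose $C_1$ large, then $\delta_0$ small. By the mean value theorem and induction on $k$, the points $\rho_k'$ and $F^k(\rho')$ stay within $C_1r\Lambda_k$ of $\rho_k$. Moreover, the jump made at step $j$ is amplified at step $k$ by at most $C\Lambda_k/\Lambda_j\leq C16^{-j}\Lambda_k$. This gives i). The displayed estimate and (a) give ii).
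\end{proof}

Let $\widetilde K$ be the union of the trapped sets at the energies $|E-E_0|\leq3\varepsilon$. It shrinks to $K$ as $\varepsilon\to0$. By Lemma \ref{nocurve} and Ascoli's theorem, we can fix $\varepsilon$ so that $\widetilde K\subset\cU_0$ and $\widetilde K$ contains no curve of length $c_0\delta_0/2$ tangent to one half of $\cC$. We require the same for the cones of $F^{-1}$. Put
\[
\cN'=\{|x|\leq R_1,\ |p-E_0|\leq2\varepsilon\},\qquad\cN=\{|x|\leq R_2,\ |p-E_0|\leq3\varepsilon\}.
\]
Here $R_1\geq R_0+7$ is such that $\cU\subset\{|x|<R_1\}$, and $R_2>R_1$ is such that $F^{\pm1}(\cN')$ lies in the interior of $\cN$.

Define $d_+(\rho')$ as the minimum of $J$ over all sequences in $\cN$. Define $d_-$ in the same way with $F^{-1}$. Lyapunov functions built from pseudo-orbits go back to Conley theory \cite{Co}. Their advantage here is that they are Lipschitz and monotone by construction. Indeed,
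\[
d_+(\rho)=\min_{\rho'\in\cN}\big(|\rho-\rho'|+d_+(F\rho')/16\big),
\]
and similarly for $d_-$. So $d_\pm$ are $1$-Lipschitz, $d_+-d_-$ is bounded, and
\begin{equation}\label{mono}
16\,d_\pm(\rho)\leq d_\pm(F^{\pm1}\rho)\leq C\,d_\pm(\rho)\qquad\text{for }\rho\in\cN .
\end{equation}
Also, $d_+(\rho)=0$ exactly when the forward orbit of $\rho$ stays in $\cN$. The common zero set of $d_+$ and $d_-$ is $\widetilde K$.

\begin{lemma}\label{por}
There is $\nu\in(0,1)$ such that, if $|p(\rho)-E_0|\leq5\varepsilon/2$, $d_\mp(\rho)\leq\nu$ and $0<r\leq\nu$, then $d_\pm\geq\nu r$ at some point within distance $r$ of $\rho$.
\end{lemma}

\begin{proof}
We treat $d_+$. By compactness, there is $\delta>0$ such that $\{d_+\leq\delta,\ d_-\leq\delta\}$ lies in $\cU_0$ and contains no $C^1$ curve of length $c_0\delta_0$ tangent to $\cC$. Take $\nu$ small compared with $\delta$, $\delta_0$ and $\varepsilon$. By \eqref{mono}, $d_-\leq\delta$ along the forward orbit of any point within distance $r$ of $\rho$, as long as this orbit stays in $\cU$.

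Let $n$ be the first integer with $r\Lambda_n\geq\delta_0$ or $d_+(F^n\rho)>\delta$. It is finite by (a). If $n=0$, the point $\rho$ works. Otherwise Lemma \ref{dist} applies and $r\Lambda_n\leq C$. There is then $\rho'$ with $|\rho'-\rho|\leq r$ and $d_+(F^n\rho')>\delta$: either $\rho$ itself, or a point of the segment in ii). If $d_+(\rho')>r$, we are done. If not, apply i) to a minimizing sequence for $\rho'$:
\[
\delta<d_+(F^n\rho')\leq|F^n\rho'-\rho_n'|+d_+(\rho_n')\leq(C\Lambda_n+16^n)\,d_+(\rho')\leq Cr^{-1}d_+(\rho').\qedhere
\]
\end{proof}

\subsection{The escape function}
Let $S(m)$ be the class of symbols whose derivatives of order $k\geq0$ are $O(h^{-k/2}m)$. Convolve $V$, at scale $\sqrt h$, with a test function of integral $1$ whose moments of orders $1$ and $2$ vanish. The result $V_h$ satisfies
\[
\partial^k(V-V_h)=O(h^{(2+\alpha-k)/2})\quad(k\leq2),\qquad\partial^kV_h=O(h^{(2+\alpha-k)/2})\quad(k\geq3).
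\]
Let $P_h$, $p_h$, $\Phi_t^h$ and $F_h=\Phi_\tau^h$ correspond to $V_h$. Then $F_h-F=o(\sqrt h)$ uniformly, and $d\Phi_t^h\in S(1)$ for $|t|\leq\tau$.

Let $\varphi_r$ be a nonnegative mollifier at scale $r$, supported in the ball of radius $r/2$. Let $\vartheta\in C^\infty(\R;[0,1])$ be $0$ on $(-\infty,1]$ and $1$ on $[2,\infty)$. For a small $\lambda>0$, independent of $h$, put
\[
N_\pm=\sum_{k\geq0}\vartheta\Big(\frac{d_\pm*\varphi_{r_k}}{r_k}\Big),\quad r_k=2^k\lambda\sqrt h,\qquad G=\int_0^\tau(N_+-N_-)\circ\Phi_t^h\,dt .
\]
The $k$-th term is $0$ where $d_\pm\leq r_k/2$ and $1$ where $d_\pm\geq5r_k/2$. So $N_\pm=\log_2(1+d_\pm/r_0)+O(1)$, and
\begin{equation}\label{G}
|G|\leq C|\ln h|,\qquad\sqrt h\,\nabla G\in S(1),\qquad|G(\rho)-G(\rho')|\leq C\ln\big(2+|\rho-\rho'|/\sqrt h\big).
\end{equation}
Moreover,
\[
H_{p_h}G=b:=b_++b_-,\qquad b_\pm=\pm(N_\pm\circ F_h-N_\pm).
\]
On $\cN'$, the first inequality in \eqref{mono} shows that each term of $N_\pm$ contributes a nonnegative amount to $b_\pm$. It also shows that one term contributes $1$ when $d_\pm\geq3r_0$. The second inequality bounds $b_\pm$. Thus, on $\cN'$,
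\begin{equation}\label{bpm}
0\leq b_\pm\leq C,\qquad b_\pm\geq1\ \text{ where }d_\pm\geq3\lambda\sqrt h .
\end{equation}

We now recall the fractal uncertainty principle of \cite{BD}, in the form for unbounded sets given in \cite[\S2.4]{DJN}. A set $\Omega\subset\R$ is \emph{$\nu$-porous} on a range of scales if every interval $I$ with length in that range contains an interval of length $\nu|I|$ disjoint from $\Omega$. If $\Omega_\pm$ are $\nu$-porous on the scales $\hbar$ to $1$, then
\begin{equation}\label{fup}
\big\|\mathbf 1_{\Omega_+}(t)\,\mathbf 1_{\Omega_-}(\hbar D_t)\big\|_{L^2(\R)\to L^2(\R)}\leq C_\nu\hbar^{\beta_\nu},\qquad\beta_\nu>0 .
\end{equation}

\begin{lemma}\label{pos}
Let $\chi_1\in C_0^\infty(\operatorname{int}\cN';[0,1])$ and $\tilde b=\chi_1b+1-\chi_1\in S(1)$. If $\lambda$ is small enough, then $\Op(\tilde b)\geq\frac12-o(1)$.
\end{lemma}

\begin{proof}
Call \emph{blow-up} any limit in $C^\infty(\R^4)$ of functions $Z\mapsto\tilde b(\rho_h+\sqrt hZ)$ along a sequence $h\to0$. Let $\Op_1$ be the Weyl quantization with Planck constant $1$.

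\emph{Step 1: every blow-up $a$ satisfies $\Op_1(a)\geq1/2$.} We pass to subsequences freely. We may assume that $\rho_h\to\rho_*\in\operatorname{supp}\chi_1$, since otherwise $a=1$. Then $a$ is a convex combination of $1$ and $\beta_++\beta_-$, where $\beta_\pm$ are the blow-ups of $b_\pm$.

Suppose first that $d_+(\rho_h)/\sqrt h\to\infty$. Then only terms with $r_k\gg\sqrt h$ vary near $\rho_h$ and $F_h(\rho_h)$. So $\beta_+$ is a constant, at least $1$ by \eqref{bpm}.

Suppose next that $d_+(\rho_h)=O(\sqrt h)$. Then $h^{-1/2}d_+(\rho_h+\sqrt hZ)$ converges locally uniformly to a $1$-Lipschitz function $e_+(Z)$. The forward orbit of $\rho_*$ stays in the interior of $\cN$ and approaches $\widetilde K$, so (b) defines $\ell_+$ at $\rho_*$. We claim that $e_+$ is a function of $\ell_+$.

Let $v\in\ker\ell_+$, fix $n$, and take a minimizing sequence for $\rho_h+\sqrt hZ$. For each $j$, its $j$-th term tends to $F^j(\rho_*)$. Add $\sqrt h\,dF^j(\rho_*)v$ to this term for all $j<n$. We get an admissible sequence for $\rho_h+\sqrt h(Z+v)$, and the cost increases by at most $\sqrt h\,(o(1)+C\,4^n16^{-n})$. Letting $h\to0$ and then $n\to\infty$ gives $e_+(Z+v)\leq e_+(Z)$, which proves the claim.

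The same argument applies at $F(\rho_h)$, and $dF(\rho_*)$ maps the first kernel onto the second. Since the construction of $N_+$ from $d_+$ commutes with translations, $\beta_+$ is also a function of $\ell_+$. View $e_+$ as a function on $\R$ and let $\Omega_+=\{e_+\leq3\lambda\}$. The Weyl quantization of a function of a linear form is that function of the quantized form. So \eqref{bpm} gives
\[
\Op_1(\beta_+)\geq1-\Pi_+,\qquad\Pi_+=\mathbf 1_{\Omega_+}(\Op_1(\ell_+)).
\]

The same alternative holds for $\beta_-$. If the first case occurs for either sign, then $\Op_1(\beta_++\beta_-)\geq1$. Otherwise $\rho_*\in\widetilde K$. By Lemma \ref{por}, every interval of any length $2r$ then contains a point where $e_\pm\geq\nu r$. As $e_\pm$ are $1$-Lipschitz, the sets $\Omega_\pm$ are $\nu/4$-porous on all scales larger than $25\lambda/\nu$.

By (c), a metaplectic transformation turns $\Op_1(\ell_+)$ and $\Op_1(\ell_-)$ into $t$ and $\varkappa D_t$, with $1\lesssim|\varkappa|\leq1$. After dilating $t$, we can apply \eqref{fup} with $\hbar=(25\lambda/\nu\varkappa)^2$. Since $\nu$ and the lower bound on $|\varkappa|$ do not depend on $\lambda$, we get $\|\Pi_+\Pi_-\|\leq1/2$ for small $\lambda$. Hence $\Op_1(\beta_++\beta_-)\geq2-\Pi_+-\Pi_-\geq1/2$.

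\emph{Step 2: localization.} The operator $\Op(\tilde b)$ is unitarily equivalent to $\Op_1(a_h)$, where $a_h=\tilde b(\sqrt h\,\cdot)$ is bounded with all its derivatives. By compactness, we can choose translates $a_h^Y$ of blow-ups, measurably in $Y\in\R^4$, such that $(a_h-a_h^Y)(Y+\cdot)\to0$ in $C^\infty(\R^4)$ uniformly in $Y$.

Take a real $\omega\in C_0^\infty(\R^4)$ with $\int\omega^2=1$, and let $A_Y=\Op_1(R^{-2}\omega((\cdot-Y)/R))$. The composition formula gives
\[
\Op_1(a_h-\tfrac12)=\int A_Y\Op_1(a_h-\tfrac12)A_Y\,dY+O(R^{-1}).
\]
For fixed $R$, the symbol of $A_Y\Op_1(a_h-a_h^Y)A_Y$ and its derivatives are $o(1)\<Z-Y\>^{-5}$. So replacing $a_h$ by $a_h^Y$ under the integral costs $o(1)$ in norm. The new integrand is nonnegative by Step 1. Let $h\to0$, then $R\to\infty$.
\end{proof}

\subsection{End of the proof}
Fix such a $\lambda$. Choose $\chi_2\in C_0^\infty(\operatorname{int}\cN')$ equal to $1$ near $\{|x|\leq R_0+6,\ |p-E_0|\leq\varepsilon\}$, and $\chi_1=1$ near $\operatorname{supp}\chi_2$. For small $\theta>0$, let $B=\Op(e^{-\theta G})$.

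By \eqref{G}, $e^{\pm\theta G}$ are order functions at scale $\sqrt h$, uniformly in $h$ and $\theta$, and $\sqrt h\,\nabla e^{\pm\theta G}\in\theta S(e^{\pm\theta G})$. The difference between the Weyl product and the pointwise product involves a derivative of each factor. Hence $B$ is invertible, with
\[
B^{-1}=\Op(e^{\theta G})(1+O(\theta^2)),\qquad\|B^{\pm1}\|\leq Ch^{-C\theta}.
\]
The second-order term of a Weyl commutator vanishes. Using the bounds on $V_h$, we get
\begin{align*}
[P_h,B]B^{-1}&=ih\theta\big(\Op(\tilde b)+A+O(\theta)\big)+O(h^{1+\alpha/2}),\\
[W,B]B^{-1}&=\theta\sqrt h\,\nabla W\cdot O(1)+O(\theta h),\\
B(V-V_h)B^{-1}&=O(h^{1+\alpha/2-C\theta})=o(h).
\end{align*}
Here $A=\Op((b-\tilde b)e^{-\theta G})B^{-1}$ satisfies $\|A\|\leq C|\ln h|$ and $\Op(\chi_2)A=O(h^\infty)$.

We use the absorbing potential $\theta W$. Let $|\operatorname{Re}z-E_0|\leq\varepsilon$ and $|\operatorname{Im}z|\leq\theta h/8$. For a Schwartz function $u$, put $v=Bu$ and $f=B(P-i\theta W-z)u$. The three formulas give $(P_h-i\theta W-z)v=f+O(\sqrt h)\|v\|$. By ellipticity,
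\[
\|\Op(1-\chi_2)v\|\leq C_\theta\big(\|f\|+\sqrt h\,\|v\|\big).
\]
Therefore $h|\<Av,v\>|\leq o(1)\|f\|\,\|v\|+o(h)\|v\|^2$. Now take the imaginary part of $\<f,v\>$, and use Lemma \ref{pos} and $|\nabla W|\leq Cw$:
\[
2\|f\|\,\|v\|\geq\theta\|wv\|^2-C\theta^2\sqrt h\,\|wv\|\,\|v\|+\theta h\Big(\frac12-\frac18-C\theta-o(1)\Big)\|v\|^2\geq\frac{\theta h}4\|v\|^2,
\]
once $\theta$ is fixed small enough. It follows that $\|u\|\leq h^{-2}\|(P-i\theta W-z)u\|$, and by density this holds on $H^2$. Lemma \ref{cap} gives the resonance-free strip, with $\beta=\theta/8$.

The adjoint of $P-i\theta W-z$ is its complex conjugate, so this operator is invertible. Its inverse is holomorphic in the above rectangle and bounded by $h^{-2}$. It is also bounded by $1/\operatorname{Im}z$ when $\operatorname{Im}z>0$. The semiclassical maximum principle \cite{Bu04}, applied between the lines $\operatorname{Im}z=-\beta h$ and $\operatorname{Im}z=h/|\ln h|$, bounds the inverse by $Ch^{-1}|\ln h|$ for real $z$ with $|z-E_0|\leq\varepsilon/2$. Applying Lemma \ref{cap} once more gives $M(h)\lesssim|\ln h|$, with $\varepsilon/2$ in place of $\varepsilon$. \qed

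\end{document}
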